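\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb,mathrsfs}

\title{\textsf{Asymptotic Completeness at All Energies for the Semi-relativistic Pauli-Fierz Hamiltonian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
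\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
A charge with spin $\frac12$ and relativistic kinetic energy is minimally coupled, through a smooth form factor, to a quantized vector field of non-zero mass. We prove that Compton scattering is asymptotically complete on the entire Hilbert space, provided the charge is below a bound which depends neither on the energy nor on the total momentum. Every fiber Hamiltonian $H(P)$ has a single eigenvalue, which is two-fold degenerate, and otherwise purely absolutely continuous spectrum.
\end{abstract}

\section{Introduction and Main Results}

A classical charge which interacts with a wave field can travel at constant velocity, accompanied by a comoving field. For a weakly coupled Klein-Gordon field, initially localized solutions separate for long times into such a traveling wave and free radiation \cite{IKM}. The quantum counterpart is asymptotic completeness of Compton scattering: every state should evolve into one dressed electron and freely moving photons. We prove this, with no restriction on the energy, for the Hamiltonian
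\begin{align}
H=\sqrt{\big(\sigma\cdot(-\im\nabla_x+eA(x))\big)^2+M^2}+\Hf ,\qquad M>0,\ e\ge0,\label{Ham}
\end{align}
whose spectral analysis was begun by Miyao and Spohn \cite{MS}. Their factor $\gamma$ in front of the square root has here its physical value $1$.

$H$ acts in $\mathcal H=L^2(\R^3;\C^2)\otimes\Fock$, where $\Fock$ is the Fock space over $L^2(\R^3;\C^3)$ with vacuum $\Omega$. The field energy, the field momentum, and the photon number are
\[
\Hf=\dG(\omega),\quad \Pf=\dG(k),\quad N=\dG(1),\qquad \omega(k)=\sqrt{k^2+m^2},\quad m>0 .
\]
With $a(k)$ the $3$-vector of annihilation operators, the vector potential is
\[
A(x)=\int\dd k\, G(k)\big(\ex^{\im k\cdot x}a(k)+\ex^{-\im k\cdot x}a(k)^*\big).
\]
We assume that $G$ is a smooth, compactly supported function with values in the real $3\times3$ matrices, and that $G(Rk)=RG(k)R^{-1}$ for $R\in O(3)$.

\begin{rem}\label{Gauge}{\rm
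The Coulomb gauge corresponds to
\[
G(k)=\hat\varphi(k)(2\omega(k))^{-1/2}\big(1-|k|^{-2}k\otimes k\big)
\]
with a real radial form factor $\hat\varphi\in C_0^\infty(\R^3\setminus\{0\})$. Longitudinal photons are then uncoupled, and the usual model with two polarizations is the sector in which they are absent. Both theorems below restrict to this sector. If all three polarizations are coupled, as for $G=\hat\varphi\,(2\omega)^{-1/2}$, the form factor need not vanish at $k=0$. $\diamondsuit$}
\end{rem}

Since the total momentum $-\im\nabla_x+\Pf$ is conserved, $H$ is unitarily equivalent to the direct integral of the operators
\[
H(P)=\sqrt{\big(\sigma\cdot(P-\Pf+eA(0))\big)^2+M^2}+\Hf,\qquad P\in\R^3,
\]
on $\C^2\otimes\Fock$. For $\gamma<1$ and small $e$ it is shown in \cite{MS} that the ground state is two-fold degenerate and separated by a gap, uniformly in $P$. The nature of the spectrum above the gap is left open there. Our first result determines it.

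\begin{Thm}\label{Spec}
There is $e_*>0$, depending only on $M$, $m$, and $G$, such that the following holds for $e<e_*$ and all $P\in\R^3$.
\begin{itemize}
\item[{\rm (i)}] $H(P)$ has exactly one eigenvalue $E(P)$, and it is two-fold degenerate. The function $E$ is radial and real analytic, and $|E(P)-\sqrt{P^2+M^2}|\le Ce$.
\item[{\rm (ii)}] On the orthogonal complement of the eigenspace, $H(P)$ is purely absolutely continuous.
\end{itemize}
\end{Thm}

The eigenspaces form the subspace of dressed one-electron states in $\mathcal H$. It is the range of an isometry $\mathcal J:L^2(\R^3;\C^2)\to\mathcal H$, constructed below, with $H\mathcal J=\mathcal JE(-\im\nabla_x)$. For a photon wave function $h$ put $h_t=\ex^{-\im t\omega}h$. The main result is

\begin{Thm}\label{AC}
Let $e<e_*$. For all $f\in L^2(\R^3;\C^2)$ and $h_1,\dots,h_n\in L^2(\R^3;\C^3)$ the limits
\begin{align*}
&\mathcal W_\pm\big(f\otimes a(h_1)^*\cdots a(h_n)^*\Omega\big)\\
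&\qquad=\lim_{t\to\pm\infty}\ex^{\im tH}a(h_{1,t})^*\cdots a(h_{n,t})^*\,\ex^{-\im tH}\mathcal Jf
\end{align*}
exist and define unitary operators $\mathcal W_\pm$ on $\mathcal H$. They commute with the total momentum and satisfy
\[
H\mathcal W_\pm=\mathcal W_\pm\big(E(-\im\nabla_x)+\Hf\big).
\]
In particular the scattering operator $\mathcal W_+^*\mathcal W_-$ is unitary.
\end{Thm}

The study of such translation invariant models goes back to Fr\"ohlich \cite{Fr}. For a confined particle and massive bosons, completeness was proved by Derezi\'nski and G\'erard \cite{DG}. For a free electron the closest results concern linear coupling. Fr\"ohlich, Griesemer, and Schlein \cite{FGS} treat massless bosons with an infrared cutoff, at weak coupling and in an energy range where the electron is slower than the bosons. A massive boson can be overtaken by the electron, so that repeated collisions are possible. In this case G\'erard, M{\o}ller, and Rasmussen \cite{GMR} prove completeness for the model truncated to one boson. M{\o}ller and Rasmussen \cite{MR} and Dybalski and M{\o}ller \cite{DM} cover all couplings, but only energies below the two-boson threshold, and \cite{DM} names the passage beyond that threshold as an open problem. For (\ref{Ham}) with $m=0$ the mass shell is constructed in \cite{KM}. We know of no published completeness theorem for (\ref{Ham}).

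A small charge does not make the problem perturbative. A state of energy $\lambda$ can contain about $\lambda/m$ photons, and the field under the square root can be arbitrarily strong. The weak coupling theory of Iorio and O'Carroll \cite{IO} requires a coupling which shrinks with the number of particles. Our proof has three parts.

First we construct a unitary operator which maps bare onto dressed electrons. The remaining interaction is bounded by $e$ times the number of photons near the electron, however large this number is. Formal dressing transformations are due to Greenberg and Schweber \cite{GS}, and our bound is modeled on the relative bounds in the stability theory of gapped spin systems \cite{BH}.

Secondly we find a one-photon operator whose commutator with the dressed Hamiltonian is, on the energy shell, essentially the sum of all squared relative velocities. The pair structure resembles the interaction Morawetz identity \cite{CKSTT}. By a Hardy inequality this sum dominates the interaction, with a constant independent of the energy. The differential inequality of Mourre \cite{Mo}, in the form for weakly conjugate operators \cite{BKM}, then gives resolvent bounds for localized vectors, thresholds included.

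Finally an induction on the energy, in the spirit of Faddeev \cite{Fa}, removes the localization of all photons but one.

\begin{rem}{\rm
We do not treat large coupling, massless photons, or the sharp cutoff of \cite{MS}. We make no claim on the behavior of $e_*$ as $m\to0$ or as the ultraviolet cutoff is removed. $\diamondsuit$}
\end{rem}

\section{Self-adjointness and the mass shell}

\subsection{Quasi-local operators}

Choose a ball $B=\{|k|<\Lambda\}$ containing the support of $G$. Photons outside $B$ are uncoupled. Until Section \ref{Final} we discard them and work in $\K=\C^2\otimes\Fock(L^2(B;\C^3))$, where $\Hf$ and $\Pf$ are bounded by multiples of $N$. We put
\[
p=P-\Pf,\qquad \mathcal D=\bigcap_j\mathrm{dom}(N^j),\qquad \la P\ra=(1+P^2)^{1/2},
\]
and denote by $\Pi_0$ the projection onto $\C^2\otimes\Omega$. Vector indices are mostly suppressed. Unless stated otherwise, constants do not depend on $P$ or on $e$. The bound $e_*\le 1$ will be decreased finitely many times.

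Let $\mathcal S(B)$ be the space of smooth functions on $\R^3$ which vanish outside $B$. The substitution $k=\Lambda\kappa/\la\kappa\ra$ induces a unitary map $L^2(B)\to L^2(\R^3)$ which takes $\mathcal S(B)$ onto the Schwartz space. Let $\hh$ be the pull-back of $-\Delta_\kappa+\kappa^2$, with orthonormal eigenfunctions $f_l$ and increasing eigenvalues $\hh_l\sim l^{1/3}$. Each $C^r$ norm of $f_l$ grows polynomially in $l$, and elements of $\mathcal S(B)$ have rapidly decreasing coefficients. For $s\in\mathbb N_0$ the norm $\|\hh^{s/2}f\|$ is equivalent to $\sum_{|\alpha|+|\beta|\le s}\|\kappa^\alpha\partial_\kappa^\beta f\|$. Hence, using duality for the negative sign:
\begin{itemize}
\item[(M)] multiplication by a smooth operator valued function on $\bar B$ is bounded in the norms $\|\hh^{\pm s/2}\cdot\|$, by a constant times its $C^s$ norm.
\end{itemize}
With $a_l=a(f_l)$ we define
\[
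N_s=\dG(\hh^{-s}),\qquad \N_s=1+N_s,\qquad L_s\psi=(\hh_l^{-s/2}a_l\psi)_l\in\ell^2\otimes\K .
\]
Thus $L_s^*L_s=N_s$ and $N_0=N$. For large $s$, $N_s$ counts the photons near the electron.

We consider families $X=X(P)$ of operators which, together with their adjoints, leave $\mathcal D$ invariant. Write $\partial$ for the derivative in $P$, and put
\[
\nabla_kX=a(k)X(P)-X(P-k)a(k),\qquad \bar\nabla_kX=(\nabla_kX^*)^*,
\]
extended by zero to $k\notin B$. A \emph{derivative} of $X$ is the result of finitely many, possibly zero, operations $\partial$, $\nabla_{k_i}$, $\bar\nabla_{k_i}$, $\partial_{k_i}$. We say that $X\in\A^d$ if all derivatives $X'$ exist, are smooth in $P$ and in $k_i\in\R^3$, and satisfy, for every $s\in\mathbb N_0$,
\[
\sup_{P,k_1,k_2,\dots}\big(\|X'\N_s^{-d/2}\|+\|X'^*\N_s^{-d/2}\|\big)<\infty .
\]
This imitates Beals' characterization of pseudodifferential operators \cite{Be}. We write $X=\Od(\varepsilon)$ in $\A^d$ if each of these seminorms is at most a constant times $\varepsilon$.

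A matrix function $g(p)$ which is bounded with all its derivatives belongs to $\A^0$, since $\nabla_kg(p)=0$. For $f\in\mathcal S(B)$ one has $a(f)\in\A^1$. The next two lemmas are proved in Appendix \ref{AppA}. Each of their bounds is homogeneous and involves only finitely many seminorms.

\begin{lemm}\label{Calc}
Let $X\in\A^d$, $Y\in\A^{d'}$, $b\in C^\infty(\bar B)$, and let $g$ be as above.
\begin{itemize}
\item[{\rm (i)}] $\|\N_s^{n/2}X\psi\|\le C\|\N_s^{(n+d)/2}\psi\|$ for $n\in\mathbb N_0$.
\item[{\rm (ii)}] $XY\in\A^{d+d'}$ and $[\dG(b),X]\in\A^{d+1}$. If $X_k$ is a smooth family in $\A^d$ which vanishes outside $B$, then $\int X_ka(k)\,\dd k\in\A^{d+1}$.
\item[{\rm (iii)}] If for every $\rho\ge1$ one can write $Z=Z_0+Z_1+Z_2$ with $Z_j=\Od(\rho^{1-j})$ in $\A^j$, then $Z\in\A^1$.
\item[{\rm (iv)}] $\|L_s\,g(p)\dG(b)\psi\|\le C\|L_s\N_0\psi\|$.
\end{itemize}
\end{lemm}

\begin{lemm}\label{Poin}{\rm (Relative bounds)} Let $X\in\A^d$ and $X\Pi_0=0$.
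\begin{itemize}
\item[{\rm (i)}] If $d\ge2$ and also $\Pi_0X=0$, then
\[
|\la\phi,X\psi\ra|\le C\|L_s\phi\|\,\|L_s\N_0^{(d-2)/2}\psi\| .
\]
\item[{\rm (ii)}] If $d=1$, then $\|\N_0^jX\psi\|\le C\|L_s\N_0^j\psi\|$ for $2j\in\mathbb N_0$.
\end{itemize}
\end{lemm}

\subsection{The square root}

Put $D=\sigma\cdot(p+eA(0))$ and $E_0(p)=\sqrt{p^2+M^2}$. The operator $D$ is essentially self-adjoint on $\mathcal D$ by Nelson's commutator theorem \cite{RS}. We define $V=\sqrt{D^2+M^2}-E_0(p)$.

\begin{lemm}\label{Root}
$V=\Od(e)$ in $\A^1$ and $p_i\partial_jV=\Od(e)$ in $\A^2$.
\end{lemm}
{\it Proof.} Let $R=(D-\im\mu)^{-1}$, and let $R_0$ be its value at $e=0$. From $|a|=\frac2\pi\int_0^\infty a^2(a^2+t^2)^{-1}\dd t$ we get
\begin{align}
V=-\frac2\pi\int_M^\infty\dd\mu\,\sqrt{\mu^2-M^2}\ \mathrm{Im}(R-R_0).\label{Rep}
\end{align}
Since $[\N_0^{j/2},D]$ is bounded by $\N_0^{(j-1)/2}$, an induction on $j$ shows that $R$ preserves $\mathcal D$. Moreover
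\[
\partial R=-R\sigma R,\qquad \nabla_kR=-R(P-k)\,e\sigma\cdot G(k)\,R(P).
\]
Hence $R,R_0=\Od(\mu^{-1})$, $\partial R=\Od(\mu^{-2})$, and $pR_0=\Od(1)$ in $\A^0$. With $Y=e\sigma\cdot A(0)$ we expand
\[
R-R_0=-R_0YR_0+R_0YRYR_0 .
\]
The second term contributes to (\ref{Rep}) an integrand which is $\Od(e^2\mu^{-2})$ in $\A^2$, and so is its image under $p_i\partial_j$. In $\mathrm{Im}(R_0YR_0)$ the coefficient of $a(k)$, written to its left, is
\[
e\mu\,\frac{(\sigma\cdot p)(\sigma\cdot G(k))+(\sigma\cdot G(k))(\sigma\cdot(p-k))}{(p^2+\mu^2)((p-k)^2+\mu^2)} .
\]
Now $\int_M^\infty\mu^2\la p\ra(p^2+\mu^2)^{-2}\dd\mu\le C$. The first term, integrated over any interval of $\mu$, therefore gives
\[
\int g(p,k)a(k)\,\dd k+\mathrm{h.c.},\qquad |\partial_p^\alpha\partial_k^\beta g|\le Ce\la p\ra^{-|\alpha|},
\]
uniformly in the interval. This proves the second assertion.

For the first one, split (\ref{Rep}) at $\mu=\max\{M,e\rho\}$. The lower part, taken without expansion, is $\Od(e\rho)$ in $\A^0$. The upper part is $\Od(e)$ in $\A^1$ plus $\Od(e/\rho)$ in $\A^2$. Apply Lemma \ref{Calc} (iii). $\Box$
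\medskip

In particular $\|V\psi\|\le Ce\|\N_0^{1/2}\psi\|$, so that $H(P)=E_0(p)+\Hf+V$ is self-adjoint on $\mathrm{dom}(N)$.

\subsection{The mass shell}

Put $\delta=\min_{\bar B}(\omega(k)-|k|)>0$. Let $\varrho_0=1$, and $\varrho_\alpha=\la P\ra^{-1}$ for multi-indices $\alpha\ne0$.

\begin{Prop}\label{Shell}
For small $e$ the bottom $E(P)$ of the spectrum of $H(P)$ on $\K$ is an isolated, two-fold degenerate eigenvalue. The function $E$ is radial and real analytic. The eigenspace is the range of $\Pi_0+\phi(P)$, where $\phi=(1-\Pi_0)\phi\Pi_0$, and for all $\alpha$ and $j$
\begin{align}
|\partial^\alpha(E-E_0)(P)|\le Ce\varrho_\alpha,\qquad \|\N_0^ja_l\partial^\alpha\phi(P)\|\le Ce\,l^{-j}\varrho_\alpha .\label{ShellEst}
\end{align}
\end{Prop}
{\it Proof.} Write $\hat H=H(P)-E_0(P)=\hat H_0+V$. Then $\delta N\le\hat H_0\le CN$. For small $e$ the spectrum of $\hat H$ thus consists of two eigenvalues of size $\Od(e)$ and a part in $[3\delta/4,\infty)$. The two eigenvalues coincide by Kramers' argument, as in \cite[Section 4]{MS}. Indeed, $\sigma_2$ times the complex conjugation of the wave functions is antiunitary, has square $-1$, and commutes with $H(P)$. Rotation covariance shows that $E$ is radial.

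Expanding $R(P+\zeta)$ in (\ref{Rep}) into its Neumann series, one sees that $H(P+\zeta)-H(P)-\zeta\cdot\partial H(P)$ is a norm convergent power series for $|\zeta|<M/2$. The operator $\partial H$ is $N$-bounded. So $H(P)$ is an analytic family of type (A), and $E$ is analytic.

Call a family $X$ \emph{tame} if for all $\alpha,j$ there is $j'$ with $\|\N_0^j(\partial^\alpha X)\N_0^{-j'}\|\le C\varrho_\alpha$. Products of tame families are tame. The family $\hat H_0$ is tame by Taylor's formula. By Lemma \ref{Root} and $P=p+\Pf$, so are $V/e$ and all $k$-derivatives of $\nabla_kV/e$. The resolvent equation and Lemma \ref{Calc} (i) gain half a power of $\N_0$ at each step. Hence $(\hat H-z)^{-1}$ is bounded on every $\mathrm{dom}(N^j)$, and tame, as long as $z$ is bounded and stays away from the spectrum.

Let $\Pi_{\mathrm g}$ be the eigenprojection. Then $\Pi_{\mathrm g}\Pi_0-\Pi_0$ is a contour integral of $z^{-1}(\hat H-z)^{-1}V\Pi_0$ over $|z|=\delta/2$. It follows that $\phi/e$ is tame, where
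\[
\phi=(1-\Pi_0)\Pi_{\mathrm g}\Pi_0(\Pi_0\Pi_{\mathrm g}\Pi_0)^{-1}.
\]
The identity $(E-E_0)\Pi_0=\Pi_0V(\Pi_0+\phi)$ gives the first bound in (\ref{ShellEst}). The pull-through formula reads
\[
a(k)\phi=-\big(\hat H(P-k)+E_0(P-k)+\omega(k)-E(P)\big)^{-1}(\nabla_kV)(\Pi_0+\phi).
\]
The operator in brackets is at least $\delta/2$. So the right side, divided by $e$, is smooth in $k$, vanishes outside $B$, and is tame with all its $k$-derivatives. Expansion in the basis $f_l$ gives the second bound. $\Box$

\section{Dressing transformation}

We put $K_0(P)=E(p)+\Hf$.

\begin{Prop}\label{Dress}
For small $e$ there is a unitary $U\in\A^0$ such that
\[
K:=U^*HU=K_0+W,\qquad W\Pi_0=\Pi_0W=0,
\]
where $W=\Od(e)$ in $\A^1$ and $(\partial W)E(p)=\Od(e)$ in $\A^2$.
\end{Prop}
{\it Proof.} {\bf STEP 1.} (An algebra) Let $|X|_r$ be the sum of the supremum norms of all operators obtained from $X$ by at most $r$ of the operations $\partial$, $\nabla_k$, $\bar\nabla_k$, $\partial_k$, $[\Hf,\cdot]$, $[\Pf,\cdot]$. Let $X_n$ be the part of $X$ which changes the photon number by $n\in\mathbb Z$. Define
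\[
\|X\|_r=\sum_n\big(|X_n|_r+|(\partial X_n)p|_{r-2}\big),
\]
the second term being absent for $r<2$. Let $\mathcal B\subset\A^0$ be the space on which all these norms are finite. We have
\begin{align}
\nabla_k(XY)&=(\nabla_kX)Y+X(P-k)\nabla_kY,\label{Leib}\\
\partial(XY)p&=X(\partial Y)p+(\partial X)pY+(\partial X)[Y,p].\label{Leib2}
\end{align}
Hence $\|XY\|_0\le\|X\|_0\|Y\|_0$ and, for $r\ge1$,
\begin{align}
\|XY\|_r\le C_r\big(\|X\|_r\|Y\|_{r-1}+\|X\|_{r-1}\|Y\|_r\big).\label{Alg}
\end{align}
Taking adjoints and the truncation $X\mapsto X_+=\sum_{n\ge1}X_n$ are bounded in each norm.

{\bf STEP 2.} We construct $Z\in\mathcal B$ with $Z\Pi_0=\phi$ and $\|Z\|_r\le C_re$. Let $\phi_{l,n}$ be the component of $\phi$ with $n$ photons and highest occupied mode $l$. Since $a_l^*a_l\ge1$ on this component, (\ref{ShellEst}) yields
\[
\|\partial^\alpha\phi_{l,n}\|\le Ce(ln)^{-j}\varrho_\alpha\qquad\text{for all }j .
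\]
Factorize the Fock space into the modes $\le l$ and the modes $>l$. Expand $\phi_{l,n}=\sum_\nu|\nu\ra c_\nu(P)$ in the occupation number basis of the first factor, with $2\times2$ matrices $c_\nu$. Put
\[
Z^0_{l,n}=\sum_\nu\big(|\nu\ra\la0|\otimes1\big)\,c_\nu(p).
\]
Then $Z^0_{l,n}\Pi_0=\phi_{l,n}$. By orthogonality of the $|\nu\ra$, $\|Z^0_{l,n}\|\le\sup_P\|\phi_{l,n}\|$. Each $\nabla_k$ or $\bar\nabla_k$ acts as a commutator on $|\nu\ra\la0|$ and involves only modes $\le l$. It thus costs a power of $ln$. Therefore $Z^0_{l,n}$ and $(\partial Z^0_{l,n})p$ are $\Od(e(ln)^{-j})$ in $\A^0$ for all $j$.

To control the commutators with $\Hf$ and $\Pf$, choose a Schwartz function $\chi$ on $\R^4$ with $\int\chi(\tau,\zeta)\ex^{\im(\tau\varepsilon+\zeta\cdot q)}\dd\tau\dd\zeta=1$ for $|\varepsilon|,|q|\le\max_{\bar B}\omega$. Set
\[
Z_{l,n}=\int\dd\tau\dd\zeta\,\chi(\tau,\zeta)\,\ex^{\im(\tau\Hf+\zeta\cdot\Pf)/n}Z^0_{l,n}\,\ex^{-\im(\tau\Hf+\zeta\cdot\Pf)/n}.
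\]
The action on the vacuum is unchanged. The conjugation commutes with $\nabla_k$ up to the phase $\ex^{\im(\tau\omega(k)+\zeta\cdot k)/n}$, so the seminorms grow polynomially in $(\tau,\zeta)$. A commutator with $\Hf$ or $\Pf$ becomes $n$ times a derivative of $\chi$. Thus $Z=\sum Z_{l,n}$ has the required properties.

{\bf STEP 3.} For $0\le\tau\le1$ put $J=1+\tau Z$ and solve
\[
\frac{\dd U}{\dd\tau}=U(X_+-X_+^*),\qquad X=U^*ZJ^{-1}U,\qquad U|_{\tau=0}=1 .
\]
For small $e$ the solution exists in the norm $\|\cdot\|_0$, and it is unitary. By (\ref{Alg}) the equations for $J^{-1}$ and $U$ are linear in the highest norm. Gronwall's inequality and induction on $r$ give $\|U-1\|_r\le C_re$ for all $r$, with no further restriction on $e$. Now
\[
\frac{\dd}{\dd\tau}U^*J=(X-X_++X_+^*)U^*J,
\]
and the generator does not raise the photon number. So $U^*J$ maps $\mathrm{ran}\,\Pi_0$ into itself, and onto itself because it is close to $1$. At $\tau=1$ we obtain $\mathrm{ran}\,U\Pi_0=\mathrm{ran}(\Pi_0+\phi)$. Hence $W\Pi_0=0$, and $\Pi_0W=0$ by symmetry.

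{\bf STEP 4.} We have
\[
W=U^*VU+U^*[\Hf,U]+U^*[E_0(p),U]-(E-E_0)(p).
\]
Let $g$ be a scalar function with $|\partial^\alpha g|\le C_\alpha\la p\ra^{1-|\alpha|}$. Then $\partial_i\partial_jg(p)=\int\hat g_{ij}(\zeta)\ex^{\im\zeta\cdot p}\dd\zeta$, where all moments of $|\hat g_{ij}|$ are finite. By Taylor's formula,
\begin{align*}
[g(p),X]&=[p,X]\cdot\nabla g(p)\\
&\quad+\sum_{i,j}\int\dd\zeta\,\hat g_{ij}(\zeta)\int_0^1\dd t\,(1-t)\,\ex^{\im t\zeta\cdot p}[p_i,[p_j,X]]\ex^{\im(1-t)\zeta\cdot p}.
\end{align*}
So $[g(p),X]=\Od(e)$ in $\A^0$ for $X=U$ and for $X=(\partial U)p$. With Lemma \ref{Root} this shows $W=\Od(e)$ in $\A^1$. Writing $v_0=\nabla E_0(p)$, we also find that
\[
(\partial[E_0(p),U])p=[E_0(p),(\partial U)p]+[v_0p,U]-v_0[p,U]
\]
is $\Od(e)$ in $\A^0$. Then (\ref{Leib2}), Lemma \ref{Root}, and (\ref{ShellEst}) give $(\partial W)p=\Od(e)$ in $\A^2$. Finally $E(p)=p\cdot g_1(p)+g_2(p)$ with $g_1,g_2\in\A^0$. $\Box$
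\medskip

We now fix $s$ so large that $\sum_l\hh_l^{-(s-1)/2}\|f_l\|_{C^{10}}<\infty$, and write $L=L_s$. Lemma \ref{Poin}, applied to $W$ and $\partial W$, gives
\begin{align}
W=L^*wL,\qquad \|w(P)\|\le Ce,\label{Fact}
\end{align}
with $w$ Lipschitz continuous in $P$. It also gives
\begin{align}
\|\N_0^jW\psi\|+\|\N_0^j(\partial W)\psi\|\le Ce\|L\N_0^j\psi\|.\label{OneSide}
\end{align}

\section{Commutator inequalities}

In this section we fix $P$ and $\lambda\ge E(P)$, so that $\lambda\ge c\la P\ra$. Let $n_0=\lceil2\lambda/m\rceil$, let $\Pi$ be the projection onto $N\le n_0$, and $\bar\Pi=1-\Pi$. Then $K_0-\lambda\ge\frac m2N$ on $\mathrm{ran}\,\bar\Pi$. Our aim is

\begin{Prop}\label{Local}
There is $e_*>0$, independent of $P$ and $\lambda$, with the following property. If $e<e_*$ and $f$ is a finite linear combination of occupation number vectors with $1\le N\le n_0$, then
\[
\sup_{0<|\eta|\le1}|\la f,(K-\lambda-\im\eta)^{-1}f\ra|<\infty .
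\]
\end{Prop}
Up to and including Lemma \ref{Lower}, \emph{all constants are independent of} $\lambda$.

\subsection{The conjugate operator}

Put $v(p)=\nabla E(p)$ and $r(p)=p-E(p)v(p)$. The function $r$ vanishes for $e=0$. By (\ref{ShellEst}), both $r$ and $v-\nabla E_0$ are $\Od(e)$ with all derivatives. For small $e$ there is thus a smooth function $p_k$ on $\bar B$ with $v(p_k)=k/\omega(k)$. Since $|v(p)-v(p_k)|\ge c\min\{1,|p-p_k|\}$, we have
\begin{align}
|r(p)-r(p_k)|\le Ce\,|v(p)-k/\omega(k)| .\label{rEst}
\end{align}
Also, near $\bar B$ and uniformly in $q\in\R^3$,
\begin{align}
\nabla_k^2\big(\omega(k)+E(q-k)\big)\ge c>0.\label{Hess}
\end{align}
We define
\[
\xi(k)=\lambda k+\omega(k)\big(r(p_k)-P\big),\qquad \mathsf c=\tfrac\im2(\xi\cdot\nabla+\nabla\cdot\xi),\qquad \CC=\dG(\mathsf c).
\]
All derivatives of $\xi$ are $\Od(\lambda)$. We regard $\CC$ as the closed symmetric operator generated by finite-photon vectors with kernels in $H^1_0$.

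Moving $a(k)$ and $a(k)^*$ through $X\in\A^d$, one obtains
\begin{align}
\im[X,\CC]&=X^\xi-(\partial X)\cdot\dG(\xi),\label{Comm}\\
X^\xi&=\int\dd k\,\Big\{-\im a(k)^*\mathsf c\nabla_kX+\im(\mathsf c\nabla_kX^*)^*a(k)+\xi\cdot(\bar\nabla_k\partial X)a(k)\Big\}.\nonumber
\end{align}
With $\xi$ held fixed, $X^\xi\in\A^{d+1}$. If $X$ annihilates the vacuum from both sides, so does $X^\xi$. In particular
\[
K_1:=\im[K,\CC]=B_0+W^\xi-(\partial W)\cdot\dG(\xi),\qquad W^\xi=\Od(e\lambda)\ \text{in }\A^2 .
\]
Here $B_0=\im[K_0,\CC]$. On the $n$-photon sector write $\omega_j=\omega(k_j)$, $v_j=k_j/\omega_j$, $r_j=r(p_{k_j})$, and evaluate $E,v,r$ at $p=P-\sum k_j$. Then $B_0$ is multiplication by $\sum_j\xi(k_j)\cdot(v_j-v)$.

The choice of $\xi$ is explained by the following identity. Since $P=Ev+r+\sum\omega_iv_i$ and $K_0=E+\sum\omega_i$,
\begin{align}
\xi(k_j)=\omega_j\Big\{(\lambda-K_0)v_j+E(v_j-v)+r_j-r+\sum_i\omega_i(v_j-v_i)\Big\}.\label{Key}
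\end{align}
Let $\G$ be multiplication by
\[
\G=E\sum_j\omega_j|v_j-v|^2+\sum_{i<j}\omega_i\omega_j|v_i-v_j|^2 .
\]
From (\ref{Key}) and (\ref{rEst}) we get, for small $e$,
\begin{align}
B_0&\ge\tfrac12\G-C\,|\lambda-K_0|\,(N\G)^{1/2},\label{B0}\\
\dG(\xi)&=(\lambda-K_0)\Pf+E(p)\,\mathcal Y .\label{dGxi}
\end{align}
The operator $\mathcal Y=\Pf-v\Hf+E^{-1}(\dG(\omega r(p_k))-r\Hf)$ is a sum of terms of the type in Lemma \ref{Calc} (iv).

\begin{lemm}\label{Hardy}{\rm (Hardy inequality)} For $\psi\in\mathrm{ran}\,\Pi$,
\[
\lambda\|L\psi\|^2\le C\big(\la\psi,\G\psi\ra+\|(K_0-\lambda)\psi\|^2\big).
\]
\end{lemm}
{\it Proof.} If $\psi$ is supported in $K_0\le\lambda/2$, use $L^*L\le N\le\lambda/2m$ and $|K_0-\lambda|\ge\lambda/2$. So let $\psi$ be supported in $K_0\ge\lambda/2$, with $n\ge1$ photons. Let $\G_1$ be the sum of those terms of $\G$ which contain the index $1$. By convexity of $t\mapsto1/t$,
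\[
\G_1^{-1}\le C(E+n-1)^{-2}\Big(E|v_1-v|^{-2}+\sum_{j\ge2}|v_1-v_j|^{-2}\Big).
\]
As functions of $k_1$, both $v_1-v$ and $v_1-v_j$ are gradients of uniformly convex functions, by (\ref{Hess}). The dimension being three, their inverse squares have bounded integrals over $B$. As $k_1$ varies, $E$ changes by a bounded factor. Hence
\begin{align}
\int_B\G_1^{-1}\dd k_1\le C(E+n-1)^{-1},\label{GInt}
\end{align}
which is at most $C/\lambda$ wherever $K_0\ge\lambda/2$ is attained. By the Schwarz inequality and $n\la\psi,\G_1\psi\ra\le2\la\psi,\G\psi\ra$,
\[
\|a_l\psi\|^2\le C\lambda^{-1}\|f_l\|_\infty^2\la\psi,\G\psi\ra .
\]
Now sum over $l$ with the weights $\hh_l^{-s}$. $\Box$

\subsection{Lower bound on the commutator}

To avoid domain questions we compress all operators to $N\le n_1$, where $n_1>n_0$. No constant will depend on $n_1$. Let $\mathfrak C$ be the algebra of bounded operators $X$ such that $X$ and $X^*$ preserve $\mathrm{dom}(\CC)$ and $[X,\CC]$ is bounded. By (\ref{Comm}) and $a(k)X=X(P-k)a(k)+\nabla_kX$, it contains the compressions of all elements of $\A^d$. It is closed under inversion, because $X^{-1}=c\sum_n(1-cX^*X)^nX^*$ for small $c>0$, and the series of commutators converges.

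Let $\bar R(z)$ be the inverse of $\bar\Pi(K-z)\bar\Pi$ on $\mathrm{ran}\,\bar\Pi$. For $z=\lambda+\im\eta$, $|\eta|\le1$, and small $e$ it exists by a Neumann series, and
\begin{align}
\|\N_0^j\bar R(z)\phi\|\le C_j\|\N_0^{j-1}\phi\|,\qquad 2j=2,3,\dots.\label{Rbar}
\end{align}
The higher $j$ follow from $j=1$ by the resolvent equation and Lemma \ref{Calc} (i). With $\bar R=\bar R(\lambda)$ we introduce the Feshbach operator
\[
T=\Pi(K-\lambda-W\bar RW)\Pi=\mathcal Q^*(K-\lambda)\mathcal Q,\qquad \mathcal Q=(1-\bar RW)\Pi .
\]
Since $\CC$ commutes with $\Pi$, one has $\im[\mathcal Q,\CC]=-\bar RK_1\mathcal Q$. Moreover $\bar\Pi(K-\lambda)\mathcal Q=0$. Therefore
\begin{align}
T_1:=\im[T,\CC]=\mathcal Q^*K_1\mathcal Q,\qquad \im[T_1,\CC]=\mathcal Q^*\big(\im[K_1,\CC]-2K_1\bar RK_1\big)\mathcal Q .\label{T12}
\end{align}

\begin{lemm}\label{Lower}
For $e$ small, independently of $P$ and $\lambda$, one has $T_1\ge\frac14\G-C\lambda T^2$ on $\mathrm{ran}\,\Pi$.
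\end{lemm}
{\it Proof.} For $\psi\in\mathrm{ran}\,\Pi$ write $\Psi=\mathcal Q\psi=\psi+\chi$ and
\[
\fa=\|L\psi\|,\quad \fg=\|\G^{1/2}\psi\|,\quad \fk=\|(K_0-\lambda)\psi\|,\quad \ft=\|T\psi\| .
\]
By (\ref{OneSide}), (\ref{Rbar}), and $n_0\le C\lambda$,
\begin{align}
\|\N_0^j\chi\|\le C_je\lambda^{j-1}\fa\quad(j\ge0),\qquad \|L\Psi\|\le C\fa .\label{Tail}
\end{align}
As $T\psi=(K_0-\lambda)\psi+\Pi W\Psi$, Lemma \ref{Hardy} gives, for small $e$,
\begin{align}
\fk\le\ft+Ce\fa,\qquad \lambda\fa^2\le C(\fg^2+\ft^2).\label{Small}
\end{align}
We estimate the three parts of $\la\Psi,K_1\Psi\ra$. The operator $B_0$ preserves $N$, and $|B_0|\le C\lambda N$. So (\ref{B0}) and (\ref{Tail}) yield
\[
\la\Psi,B_0\Psi\ra\ge\tfrac12\fg^2-C\lambda^{1/2}\fk\fg-Ce^2\fa^2 .
\]
By Lemma \ref{Poin} (i), $|\la\Psi,W^\xi\Psi\ra|\le Ce\lambda\fa^2$.

In the third part, the terms containing $\chi$ are bounded by
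\[
\|\chi\|\,\|(\partial W)\dG(\xi)\psi\|+\|(\partial W)\Psi\|\,\|\dG(\xi)\chi\|\le Ce^2\lambda\fa^2 .
\]
Here we used (\ref{OneSide}), (\ref{Tail}), and $\|L\dG(\xi)\psi\|\le C\lambda^2\fa$. In the remaining term we insert (\ref{dGxi}) and apply Lemma \ref{Poin} (i) to $(\partial W)E(p)$. This gives
\[
|\la\psi,(\partial W)\cdot\dG(\xi)\psi\ra|\le Ce\fa\,\lambda\fk+Ce\fa\|L\mathcal Y\psi\|\le Ce\lambda(\fa\fk+\fa^2).
\]
Altogether
\[
\la\psi,T_1\psi\ra\ge\tfrac12\fg^2-C\lambda^{1/2}\fk\fg-Ce\lambda(\fa^2+\fa\fk),
\]
and the assertion follows from (\ref{Small}). $\Box$

\subsection{Proof of Proposition \ref{Local}}

From now on constants may depend on $\lambda$ and $P$. Put $S=T_1+\beta T^2$, with $\beta$ so large that $S\ge\frac14\G+T^2$. By (\ref{Small}),
\begin{align}
\fa^2+\fg^2+\fk^2+\ft^2\le C\la\psi,S\psi\ra .\label{Dom}
\end{align}
We claim that $\pm\im[S,\CC]\le CS$, and go through the terms in (\ref{T12}).

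The commutator $\im[B_0,\CC]$ is multiplication by $\sum_j\xi(k_j)\cdot\nabla_{k_j}B_0$. On $\mathrm{ran}\,\Pi$ it is bounded by $C\sum_j(|\xi(k_j)|^2+|v_j-v|^2)$, hence by $C(\G+(K_0-\lambda)^2)$ in view of (\ref{Key}). On $\mathrm{ran}\,\bar\Pi$ it is bounded by $CN^2$, and (\ref{Tail}) applies.

By (\ref{Comm}), the rest of $\im[K_1,\CC]$ is a sum of operators in $\A^3$ which annihilate the vacuum from both sides, multiplied from the right by at most two factors $\dG(b)$. Its expectation in $\Psi$ is at most $C\fa^2$, by Lemmas \ref{Poin} (i) and \ref{Calc} (iv) and by (\ref{Tail}). The same estimates, applied also to $(W^\xi)^2$, give $\|\bar\Pi K_1\Psi\|\le C\fa$.

Finally $\im[T^2,\CC]=TT_1+T_1T$, and $\|T_1\psi\|\le C\|S^{1/2}\psi\|$ since $S$ and $T$ are bounded. With (\ref{Dom}) the claim follows.

It suffices to consider $z=\lambda+\im\eta$ with $\eta>0$. The Feshbach formula reads
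\[
\Pi(K-z)^{-1}\Pi=(T-Y)^{-1},\qquad Y=\im\eta\,\Pi\big(1+W\bar R(z)\bar RW\big)\Pi .
\]
One has $\mathrm{Im}\,Y\ge\eta$. By (\ref{Rbar}), (\ref{Comm}), and Lemma \ref{Calc} (i), $\|Y\|+\|[Y,\CC]\|\le C\eta$. The vectors $f$ and $\CC f$ have bounded kernels and no vacuum component. So (\ref{GInt}) and the Schwarz inequality give
\[
|\la f,\psi\ra|+|\la\CC f,\psi\ra|\le C\fg\le C\|S^{1/2}\psi\| .
\]
Lemma \ref{Mourre} now bounds $\la f,(K-z)^{-1}f\ra$ uniformly in $\eta$ and $n_1$. As $n_1\to\infty$ the resolvents converge strongly. $\Box$

\section{Spectral properties}

Define
\[
Q(P,z)=L(K(P)-z)^{-1}L^*,\qquad Q_0(P,z)=L(K_0(P)-z)^{-1}L^* .
\]
For non-real $z$, (\ref{Fact}) and the resolvent equation give
\begin{align}
(1+Q_0w)^{-1}=1-Qw,\qquad L(K-z)^{-1}=(1+Q_0w)^{-1}L(K_0-z)^{-1}.\label{BS}
\end{align}

\subsection{Preliminaries}

\begin{lemm}\label{Free}
Let $P$ vary in a bounded set and fix $n_0$. There are $C,\vartheta>0$ such that, for $f,f'\in\mathcal S(B)$ and normalized $\psi$ with $N\le n_0$, both
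\[
\Big(\int_B\dd k\,\big\|f'(k)\,a(f)\ex^{-\im tK_0(P-k)}\psi\big\|^2\Big)^{1/2}\quad\text{and}\quad\big\|a(f)\ex^{-\im tK_0(P)}a(f')^*\psi\big\|
\]
are at most $C\|f\|_{C^{10}}\|f'\|_{C^{10}}\la t\ra^{-1-\vartheta}$.
\end{lemm}
{\it Proof.} Fix the momenta of the spectator photons. Up to bounded multipliers, the first operator has the kernel $(\zeta\ex^{-\im tE})(q-k-k_1)$. Here $k_1$ is the momentum of the annihilated photon, $q$ is bounded, and $\zeta$ is a radial $C_0^\infty$ cutoff. The norm of this convolution is
\[
\sup_x\Big|\int\dd p\,\zeta(p)\,\ex^{\im p\cdot x-\im tE(p)}\Big| .
\]
On $|p|\le2M$ the Hessian of $E$ is positive, and this region contributes $\Od(|t|^{-3/2})$. On $|p|\ge M$ we have $|\nabla E|\ge c$. For $|x|\le c|t|/2$ the phase is then non-stationary. For $|x|\ge c|t|/2$ the angular integration gives
\[
\frac{4\pi}{|x|}\int\dd\rho\,\zeta_1(\rho)\,\rho\sin(\rho|x|)\,\ex^{-\im tE(\rho)},
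\]
with $\zeta_1$ smooth and compactly supported in $\rho\ge M$. The function $E(\rho)$ is analytic and not affine. Near each point, therefore, one of its derivatives of order $\ge2$ does not vanish. By van der Corput's lemma \cite[Chapter VIII]{St} the last integral is $\Od(|t|^{-\vartheta})$ for some $\vartheta\in(0,\frac12]$.

In the second expression we commute $a(f)$ through the creation operator. One term is bounded by $n_0^{1/2}$ times the first expression. The other is, up to a phase, multiplication by
\[
\int\dd k\,\bar f(k)f'(k)\,\ex^{-\im t(\omega(k)+E(q-k))}.
\]
It is $\Od(|t|^{-3/2})$ by stationary phase and (\ref{Hess}). $\Box$
\medskip

For $\mathrm{Re}\,z\le\lambda$ and $n_0\ge2\lambda/m$ we have
\begin{align}
\|L\bar\Pi(K_0-z)^{-1}L^*\|\le2/m .\label{High}
\end{align}
On $\mathrm{ran}\,\Pi$ we write the resolvent as a time integral and use Lemma \ref{Free}. By the choice of $s$ we conclude: \emph{$Q_0$ and $L_{s-1}(K_0-z)^{-1}L^*$ extend to norm continuous functions of $(P,z)$ on each closed half-plane $\pm\mathrm{Im}\,z\ge0$.}

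\subsection{Limiting absorption principle}

\begin{Prop}\label{LAP}
Let $e<e_*$. For every $P$ and every bounded interval $I$, the operators $Q(P,\lambda+\im\eta)$ are bounded uniformly in $\lambda\in I$ and $0<|\eta|\le1$.
\end{Prop}
{\it Proof.} We show by induction on $j$ that $1+Q_0(P,\lambda\pm\im0)w(P)$ is invertible for all $P$ and all $\lambda\le jm$. The inverse is then continuous up to the real axis, and the proposition follows from (\ref{BS}). Conversely, by (\ref{BS}), invertibility at a given $(P,\lambda)$ follows from
\begin{align}
\sup_{0<|\eta|\le1}\|Q(P,\lambda+\im\eta)\|<\infty .\label{Goal}
\end{align}
For small $e$ one has $K-E(P)\ge\frac\delta2N$. So (\ref{Goal}) holds if $\lambda\le E(P)$, which covers $j=0$. Assume the assertion for $j$, and fix $P$ and $E(P)<\lambda\le(j+1)m$.

Take $n_0$ as in Section 4, and let $\Pi'$ be the projection of $\ell^2\otimes\K$ onto $N\le n_0-1$. For $g\in\mathrm{ran}\,\Pi'$ and $z=\lambda+\im\eta$ put
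\[
\phi=(K-z)^{-1}L^*g\in\mathcal D,\qquad u=L\phi=Qg .
\]
All estimates below are uniform in $\eta$. Let $\pi_J^\perp$ be the projection of $L^2(B)$ onto the modes $l>J$, and let $au$ denote the function $k\mapsto a(k)u$.

{\bf STEP 1.} We prove that
\begin{align}
\|\pi_J^\perp\,au\|\le C\|g\|+o(1)\|u\|\qquad\text{as }J\to\infty .\label{Far}
\end{align}
Expand $\nabla_kW=\sum_lf_l(k)W_l$. Since $W_l\Pi_0=0$, Lemma \ref{Poin} (ii) gives $\|W_l\phi\|\le C_il^{-i}\|u\|$ for all $i$. The pull-through formula is
\[
\big(K(P-k)+\omega(k)-z\big)a(k)\phi=L^*a(k)g+\sum_lf_l(k)\big(\hh_l^{-s/2}g_l-W_l\phi\big).
\]
Let $Q_k$ and $F_k$ be the values of $Q$ and $(1+Q_0w)^{-1}$ at $(P-k,z-\omega(k))$. As $\lambda-\omega(k)\le jm$, the induction hypothesis shows that both are bounded, and equicontinuous in $k\in\bar B$. By (\ref{BS}),
\begin{align*}
a(k)u&=Q_ka(k)g+\sum_l\big(\mathcal T_l(\hh_l^{-s/2}g_l-W_l\phi)\big)(k),\\
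(\mathcal T_l\psi)(k)&=f_l(k)\,F_k\,L\big(K_0(P-k)+\omega(k)-z\big)^{-1}\psi .
\end{align*}
Lemma \ref{Free} shows that $\|\mathcal T_l\|\le C\|f_l\|_{C^{10}}$ as a map into $L^2(B;\ell^2\otimes\K)$. So the terms containing $g$ are bounded by $C\|g\|$.

It remains to see that $\|\pi_J^\perp\mathcal T_l\|\to0$ for each $l$. On $\mathrm{ran}\,\Pi$ we cut off the time integral for the resolvent. By Lemma \ref{Free} this changes $\mathcal T_l$ arbitrarily little in norm. What remains, including the part on $\mathrm{ran}\,\bar\Pi$, is given by a bounded, equicontinuous operator valued function of $k$. We approximate it uniformly by a step function on a fixed finite partition of $B$. Since $\|\pi_J^\perp\chi\|\to0$ for each indicator function $\chi$, (\ref{Far}) follows.

{\bf STEP 2.} We have $\phi=(K_0-z)^{-1}L^*(g-wu)$. By (\ref{High}),
\begin{align}
\|(1-\Pi')u\|\le\tfrac2m\big(\|g\|+Ce\|u\|\big),\label{HighU}
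\end{align}
where the constant is the one in (\ref{Fact}) and does not depend on $\lambda$. Moreover
\[
\sum_{l>J}\|u_l\|^2\le\hh_J^{-1}\|L_{s-1}\phi\|^2\le C\hh_J^{-1}(\|g\|+\|u\|)^2 .
\]
The component of $u$ which has a photon in a mode $>J$ is bounded by (\ref{Far}). What is left of $u$ lies in a finite-dimensional subspace of $\mathrm{ran}\,\Pi'$, spanned by occupation number vectors $g_1,\dots,g_\nu$. For small $e$ and large $J$ we arrive at
\begin{align}
\|Qg\|\le C\|g\|+C\sum_{i=1}^\nu|\la g_i,Qg\ra|,\qquad g\in\mathrm{ran}\,\Pi' .\label{Fred}
\end{align}

{\bf STEP 3.} Proposition \ref{Local}, applied to linear combinations of the vectors $L^*g_i$, bounds all $\la g_i,Qg_{i'}\ra$. By (\ref{Fred}), $\|Qg_i\|\le C$ for both signs of $\eta$. Hence
\[
|\la g_i,Q(z)g\ra|=|\la Q(\bar z)g_i,g\ra|\le C\|g\|,
\]
and (\ref{Fred}) gives $\|Q\Pi'\|\le C$. Taking adjoints, $\|\Pi'Q\|\le C$. Finally (\ref{HighU}) holds for $u=Qg$ with arbitrary $g$. This proves (\ref{Goal}). $\Box$

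\section{Proof of Theorems \ref{Spec} and \ref{AC}}\label{Final}

\subsection{Proof of Theorem \ref{Spec}}

We use the following result of Kato and Lavine \cite[Theorems XIII.30, XIII.31]{RS}. Suppose that $K-K_0=L^*wL$, with $w$ bounded and $L$ bounded relative to $K$ and $K_0$. Suppose that $L(K-z)^{-1}L^*$ and $L(K_0-z)^{-1}L^*$ are uniformly bounded for $\mathrm{Re}\,z$ in a bounded open interval $I$ and $0<|\mathrm{Im}\,z|\le1$. Then the wave operators exist on the spectral subspace of $K_0$ for $I$ and map it unitarily onto that of $K$.

By Proposition \ref{LAP} this applies to every $I$. Hence
\begin{align}
\mathcal W_\pm(P)=\mbox{s-}\!\!\lim_{t\to\pm\infty}\ex^{\im tH(P)}U(P)\ex^{-\im tK_0(P)}\label{Wave}
\end{align}
exists and is unitary on $\K$, for every $P$. We now restore the photons outside $B$. They add their energy to $H$ and to $K_0$, and their momentum is subtracted from $P$. Extending $U$ in the same way, (\ref{Wave}) remains valid on $\C^2\otimes\Fock$. So $H(P)$ is unitarily equivalent to $E(P-\Pf)+\Hf$.

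On the vacuum sector this operator equals $E(P)$. On every other sector it is multiplication by a non-constant real analytic function, hence absolutely continuous. Together with Proposition \ref{Shell} this proves the theorem. $\Box$

\subsection{Proof of Theorem \ref{AC}}

Let $U$ and $\mathcal W_\pm$ be the operators on $\mathcal H$ with fibers $U(P)$ and $\mathcal W_\pm(P)$, and put $\mathcal Jf=U(f\otimes\Omega)$. The $\mathcal W_\pm$ are unitary and have the stated intertwining properties. By (\ref{Wave}) and dominated convergence,
\[
\mathcal W_\pm\big(f\otimes a(h_1)^*\cdots a(h_n)^*\Omega\big)=\lim_{t\to\pm\infty}\ex^{\im tH}U\,a(h_{1,t})^*\cdots a(h_{n,t})^*\big(\ex^{-\im tE(-\im\nabla_x)}f\otimes\Omega\big).
\]
It remains to move $U$ to the right. Let $h\in C_0^\infty$ and expand $\nabla_kU=\sum_lf_l(k)U_l$, where $U_l$ decreases rapidly in $\A^0$. In the fiber representation,
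\[
([a(h_t),U]\Psi)(P)=\sum_l\int\dd k\,\overline{h_t(k)}f_l(k)\,(U_l\Psi)(P+k).
\]
The convolution in the $l$-th term has norm $\sup_x|\int\dd k\,\overline{h_t}f_l\,\ex^{\im k\cdot x}|$. By stationary phase this is at most $C\|f_l\|_{C^{10}}\la t\ra^{-3/2}$. The same holds for $U^*$ in place of $U$. By Lemma \ref{Calc} (i), $[a(h_t)^*,U]$ is therefore $\Od(|t|^{-3/2})$ as an operator on each $\mathrm{dom}(N^j)$.

This proves the formula for $h_i\in C_0^\infty$. It extends to all $h_i\in L^2$, because $\|N^{n/2}\ex^{-\im tH}\mathcal Jf\|\le C\|f\|$ uniformly in $t$.

In the Coulomb gauge, $H$ conserves the number of longitudinal photons. The eigenspace of $H(P)$ projects injectively onto the vacuum, so it contains no such photons. By their defining formula the $\mathcal W_\pm$ then preserve this number, which justifies Remark \ref{Gauge}. $\Box$

\appendix

\section{Second quantization and basic inequalities}\label{AppA}

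Iterating the definition of $\nabla_k$, we obtain the pull-through formula
\begin{align}
a(k_1)\cdots a(k_j)X=\sum_{I\subset\{1,\dots,j\}}\Big(\prod_{i\in I}\nabla_{k_i}X\Big)\Big(P-\sum_{i\notin I}k_i\Big)\prod_{i\notin I}a(k_i).\label{Pull}
\end{align}
Since $\hh\ge1$, the norm $\|\N_s^{n/2}\psi\|$ is equivalent to $\sum_{j\le n}\|(\hh^{-s/2}a)^{\otimes j}\psi\|$.
\medskip

\noindent{\it Proof of Lemma \ref{Calc}.} (i) Insert (\ref{Pull}) into the equivalent norm. In the variables $k_i$ with $i\in I$ use $\hh^{-s/2}\le1$. In the others apply (M) to the multiplier $(\prod\nabla_{k_i}X)(P-\cdots)\N_s^{-d/2}$.

(ii) The statement on products follows from (i), (\ref{Leib}), and the adjoint of (\ref{Leib}). The statement on $\int X_ka(k)\dd k$ follows by expanding $X_k$ in the basis $f_l$. Finally
\[
[\dG(b),X]=\int\dd k\,b(k)\big\{a(k)^*\nabla_kX-(\nabla_kX^*)^*a(k)\big\}.
\]

(iii) Let $Z'$ be a derivative of $Z$, and let $F_j$ be the projection onto $4^j\le\N_s<4^{j+1}$. Taking $\rho=2^j$ and using (i), we get $\|\N_s^{1/2}Z'F_j\|\le C4^j$. The same holds for $Z'^*$. Hence
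\[
\|F_iZ'F_j\|\le C\min\{2^{2j-i},2^{2i-j}\},\qquad \|F_iZ'\N_s^{-1/2}F_j\|\le C2^{-|i-j|}.
\]
Schur's test completes the argument.

(iv) Apply (M) to $a(k)g(p)\dG(b)=g(p-k)(\dG(b)+b(k))a(k)$. $\Box$
\medskip

\noindent{\it Proof of Lemma \ref{Poin}.} Put $\sigma=5s$. We first show that $X\Pi_0=0$ implies
\begin{align}
\|X\,1(N_\sigma\le\varepsilon)\|\le C\varepsilon^{1/4},\qquad 0<\varepsilon\le1.\label{Eps}
\end{align}
Let $Y=X^*X\in\A^{2d}$. Introduce a second copy of the Fock space, with operators $a'(k)$, $\Pf'$, $N_\sigma'$. For a normalized finite-photon vector $\psi$ in the range of $1(N_\sigma\le\varepsilon)$ put
\[
\Psi_\theta=\exp\Big[\theta\int\dd k\,\big(a'(k)^*a(k)-a(k)^*a'(k)\big)\Big](\psi\otimes\Omega),
\]
and let $y(\theta)=\la\Psi_\theta,Y(P-\Pf')\Psi_\theta\ra$. Then $y(0)=\|X\psi\|^2$. At $\theta=\pi/2$ all photons have been moved to the second copy, so $y(\pi/2)=0$. Furthermore
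\[
y'(\theta)=-2\,\mathrm{Re}\int\dd k\,\big\la a'(k)\Psi_\theta,(\nabla_kY)(P-\Pf')\Psi_\theta\big\ra .
\]
The rotation conserves $N_\sigma+N_\sigma'$. Therefore $\|\hh^{-\sigma/2}a'\Psi_\theta\|\le\varepsilon^{1/2}$ and
\[
\|\hh^{\sigma/2}(\nabla Y)(P-\Pf')\Psi_\theta\|\le C\|\N_\sigma^d\Psi_\theta\|\le C .
\]
This gives (\ref{Eps}).

(i) Let $F_0=1(N_\sigma>1)$, and $F_j=1(2^{-j}<N_\sigma\le2^{1-j})$ for $j\ge1$. These projections sum to $1-\Pi_0$. By (\ref{Eps}) for $X$ and $X^*$,
\[
\|F_iXF_j\|\le C2^{-(i+j)/8},\qquad (i,j)\ne(0,0).
\]
By the Schwarz inequality these blocks contribute at most $C\|N_\sigma^{1/10}\phi\|\|N_\sigma^{1/10}\psi\|$. This suffices, because $N_\sigma^{1/5}\le N_s$ by subadditivity of $t^{1/5}$.

For the block $(0,0)$, interpolation between the bounds on $X$ and $X^*$ shows that $\N_\sigma^{-1/2}X\N_\sigma^{-(d-1)/2}$ is bounded. Then use $\N_\sigma F_0\le2N_s$ and $\N_\sigma\le\N_0$.

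(ii) For $j=0$ apply (i) to $X^*X$. All operators $\prod\nabla_{k_i}X$ also annihilate the vacuum, so the general case follows from (\ref{Pull}). $\Box$

\section{A differential inequality}

The following variant of the argument in \cite{Mo,BKM} needs no self-adjointness of $\CC$.

\begin{lemm}\label{Mourre}
Let $T=T^*$, $Y$, and $S=\im[T,\CC]+\beta T^2\ge0$ belong to $\mathfrak C$. Let $f\in\mathrm{dom}(\CC)$ and $0<\eta\le1$. Assume that
\begin{gather*}
\|S\|+|\beta|+\|f\|\le C_0,\qquad \pm\im[S,\CC]\le C_0S,\\
\mathrm{Im}\,Y\ge\eta,\qquad \|Y\|+\|[Y,\CC]\|\le C_0\eta,\\
|\la f,\psi\ra|+|\la\CC f,\psi\ra|\le C_0\|S^{1/2}\psi\|\quad\text{for all }\psi .
\end{gather*}
Then $|\la f,(T-Y)^{-1}f\ra|$ is bounded by a constant depending only on $C_0$.
\end{lemm}
{\it Proof.} For $0\le\varepsilon\le1$ put $R=(T-Y-\im\varepsilon S)^{-1}\in\mathfrak C$ and $F(\varepsilon)=\la f,Rf\ra$. Taking imaginary parts, we find for $\psi=Rf$ and for $\psi=R^*f$ that
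\[
\varepsilon\|S^{1/2}\psi\|^2+\eta\|\psi\|^2\le|F| .
\]
In particular $|F(1)|\le C$. From $TR=1+YR+\im\varepsilon SR$ and its adjoint version we get $\|T\psi\|\le C(1+|F|^{1/2})$. Now $F'=\la R^*f,\im SRf\ra$, and
\[
\im S=-[R^{-1},\CC]-[Y,\CC]-\im\varepsilon[S,\CC]+\im\beta T^2 .
\]
Since $R[R^{-1},\CC]R=\CC R-R\CC$, the first term contributes at most $C\varepsilon^{-1/2}|F|^{1/2}$. The other three contribute at most $C(1+|F|)$. Thus $|F'|\le C\varepsilon^{-1/2}(1+|F|)$, and Gronwall's inequality bounds $F(0)$. $\Box$

\end{document}
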